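\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dhell}{d_{\mathrm{H}}}
\newcommand{\dex}{d_{\!X}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{An elementary proof of adaptation for the log-concave maximum likelihood estimator in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
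Feng, Guntuboyina, Kim and Samworth proved a sharp oracle inequality which shows that, in dimensions $d\in\{2,3\}$, the log-concave maximum likelihood estimator converges at a nearly parametric rate when the true density is close to a piecewise log-affine density with polyhedral support. We give a short proof of this theorem that uses no entropy integral and quotes nothing from empirical process theory. We cover the space by cells adapted to the approximating density. On each cell, the log-likelihood ratio is controlled either by a variance calculation or by a union bound over one finite family of functions. The resulting inequality is somewhat stronger than the original: the exponents of the logarithm fall from $9/2$ and $8$ to $4$ and $5$, and the Kullback--Leibler approximation term is replaced by an arbitrarily small multiple of the squared Hellinger distance, with no condition on the supports.
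\end{abstract}

\section{Introduction}

Estimators defined by a shape constraint need no tuning parameter, yet they often converge much faster than their worst-case rate when the truth has a simple form. For the maximum likelihood estimator of a log-concave density, whose logarithm is piecewise affine on a polytope, the simple densities are those that have this kind of structure themselves. \citet{Sam25} surveys the estimator and the surrounding field.

Write $\mathcal{F}_d$ for the set of upper semi-continuous, log-concave densities on $\R^d$. Given independent observations $X_1,\ldots,X_n$ with density $f_0\in\mathcal{F}_d$, where $n\geq d+1$, the estimator and its loss are
\[
\hat f_n:=\operatorname*{argmax}_{g\in\mathcal{F}_d}\sum_{i=1}^n\log g(X_i),
\qquad
\dex^2(\hat f_n,f_0):=\frac1n\sum_{i=1}^n\log\frac{\hat f_n(X_i)}{f_0(X_i)}.
\]
We also set $\dhell^2(f,g):=\int(\sqrt f-\sqrt g)^2$ and $\KL(f,g):=\int f\log(f/g)$, so that $\dhell^2\leq\KL$. For $d\geq2$, the worst-case squared Hellinger risk of $\hat f_n$ is of order $n^{-2/(d+1)}$ up to a logarithmic factor \citep{KS16,KDR19}.

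Nearly parametric rates at piecewise log-affine densities were obtained for $d=1$ by \citet{KGS18}. For $d\in\{2,3\}$, \citet[Theorem~2]{FGKS21} proved that
\begin{equation}
\label{Eq:FGKS}
\E\{\dex^2(\hat f_n,f_0)\}\leq\inf_f\,\biggl\{\frac{C\,\Gamma(f)}{n}\log^{\gamma_d}n+\KL(f_0,f)\biggr\},
\qquad\gamma_2=\frac92,\quad\gamma_3=8.
\end{equation}
Here $C$ is universal, $f$ ranges over the piecewise log-affine members of $\mathcal{F}_d$ with polyhedral support, and $\Gamma(f)$ is the total number of facets of the pieces of $f$. Their proof bounds the bracketing entropy of Hellinger balls, first around the uniform density on a simplex, then on a polytope, and then around a general log-affine density. It requires an inductive construction of nested polytopes approximating certain curved regions, and triangulations of the shells between them. It also draws on the entropy bounds of \citet{GW17}, the entropy and risk bounds of \citet{KS16}, the theory in \citet{vdG00} and the concentration inequality of \citet{GM11}. We know of no other proof.

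The purpose of this paper is to prove~\eqref{Eq:FGKS} without these tools. The simplification comes from localising in space instead of in the class of densities. On a small box where $\hat f_n$ and $f_0$ are both close to $f$, the functions $\log(\hat f_n/f)$ and $\log(f_0/f)$ are bounded and concave, and a variance calculation suffices. On any other box, the local squared Hellinger distance is at least a constant multiple of the mass of the box, so it is enough to approximate $\hat f_n$ there to a \emph{fixed} relative accuracy. We therefore never need to resolve the boundary of the support of $\hat f_n$ finely.

The individual devices have a history. From \citet{FGKS21} we retain the triangulation of the pieces by Euler's formula, the principle that Hellinger closeness gives pointwise bounds, and the use of a crude bound on $\sup\hat f_n$. Decompositions into boxes that shrink towards the boundary, on each of which a convex function is well behaved, appear in the entropy calculations of \citet{GS13} and \citet{Gun16}. Closest to our use of them is the work of \citet{KGGS24} on adaptation in convex regression. Our variance calculation uses dyadic piecewise polynomial approximation in the manner of \citet{BS67}; its conclusion could also be reached by chaining from the entropy bound of \citet{Bro76}. Union bounds for likelihood ratios are classical \citep{BC91,WS95}, and level sets of log-concave densities were exploited by \citet{DKS17}, \citet{CDSS18} and \citet{KDR19}. Finally, bounding a maximum likelihood estimator through the volume of a level set follows \citet{CS10} and \citet{DSS11}. Our contribution is the cell-by-cell dichotomy that makes these elementary devices sufficient.

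Section~\ref{Sec:Main} states the result and outlines the argument, and the Appendix contains all of the proofs.

\subsection{Notation and background}

Throughout, $d\in\{2,3\}$ and $n\geq d+1$, so $\log n\geq1$. We write $a\lesssim b$ if $a\leq Cb$ for a universal constant $C$, and $a\lesssim_\eps b$ if $C$ may depend on $\eps$. Let $\mu_d$ be Lebesgue measure, let $e_1,\ldots,e_d$ be the standard basis and let $Q:=[-1,1]^d$. A \emph{box} is the image of $Q$ under an invertible affine map, and its \emph{dilate} is the image of $8Q$ under the same map. The distribution of $X_1$ is $P_0$, and the empirical distribution is $\Pn$.

A \emph{polyhedron} is an intersection of finitely many closed half-spaces (possibly none) with non-empty interior, and a \emph{polytope} is a bounded polyhedron. For integers $k\geq1$ and $m\geq0$, the class $\mathcal{F}^k(\mathcal{P}^m)$ consists of those $f\in\mathcal{F}_d$ for which $\supp f:=\{f>0\}$ is a polyhedron with at most $m$ facets and is the union of $k$ closed sets, on each of which $\log f$ is affine.

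Besides elementary convexity, we use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item Almost surely, $\hat f_n$ exists, is unique and vanishes outside $\conv\{X_1,\ldots,X_n\}$ \citep[Theorem~2.2]{DSS11}. By uniqueness, it is affine equivariant.
\item Every $f_0\in\mathcal{F}_d$ can be made \emph{isotropic}, meaning that it has mean zero and identity covariance, by an affine change of variables. In that case, $u^\top X_1$ has a density bounded by $1$ for every unit vector $u$ (\citealp{Pre73}; \citealp[Lemma~5.5(a)]{LV07}).
\item A polyhedron has at most $r$ facets if and only if it is an intersection of at most $r$ closed half-spaces. By Euler's formula, a polytope in $\R^3$ with $r$ facets has at most $3r$ edges \citep[e.g.][]{Zie95}.
\end{enumerate}

\section{The oracle inequality for densities with polyhedral support}
\label{Sec:Main}

We first identify the pieces of a density in $\mathcal{F}^k(\mathcal{P}^m)$.

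\begin{proposition}
\label{Prop:Pieces}
Let $f\in\mathcal{F}^k(\mathcal{P}^m)$. At most $k$ affine functions agree with $\log f$ on a non-empty open set; call them $\ell_1,\ldots,\ell_\kappa$. Then $\log f=\min_j\ell_j$ on $\supp f$. The sets $E_j:=\{\log f=\ell_j\}$ are polyhedra with at most $k+m-1$ facets each, they have disjoint interiors, and their union is $\supp f$.
\end{proposition}

Let $\Gamma(f)$ be the sum of the numbers of facets of $E_1,\ldots,E_\kappa$. This is the quantity in~\eqref{Eq:FGKS}, which \citet{FGKS21} define through a subdivision of $\supp f$ into polyhedra carrying distinct affine functions. Indeed, the members of such a subdivision lie in distinct sets $E_j$ and cover $\supp f$, so they are exactly the sets $E_j$.

\begin{theorem}
\label{Thm:Main}
For each $\eta\in(0,1]$, there is a constant $C_\eta$, depending only on $\eta$, with the following property. If $d\in\{2,3\}$, $n\geq d+1$ and $f_0\in\mathcal{F}_d$, then for all $k\geq1$, $m\geq0$ and $f\in\mathcal{F}^k(\mathcal{P}^m)$,
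\begin{equation}
\label{Eq:Main}
\E\{\dex^2(\hat f_n,f_0)\}\leq\frac{C_\eta\,\Gamma(f)}{n}\log^{d+2}n+\eta\,\dhell^2(f_0,f).
\end{equation}
In addition, $\Gamma(f)\lesssim k^{d-2}(k+m)$.
\end{theorem}

Since $d+2<\gamma_d$ and $\dhell^2\leq\KL$, the case $\eta=1$ gives the whole of Theorem~2 of \citet{FGKS21}. Taking also $k=1$ gives their Theorem~3 without its hypothesis $\supp f_0\subseteq\supp f$, which they suspected to be unnecessary. We do not claim that the exponent $d+2$ is optimal; for uniform $f$ and $d=2$, their Proposition~4 has exponent $3$. Their two further oracle inequalities, for densities bounded away from zero and for densities with well-separated contours, are not considered here.

To prove~\eqref{Eq:Main}, we cover $\R^d$ by $O(\Gamma(f)\log^dn)$ convex cells. Each is either of negligible mass under $f$, or is a box on whose dilate $f$ is log-affine and nearly constant (Lemma~\ref{Lem:Cells}). The sum $\dex^2(\hat f_n,f_0)+\dhell^2(\hat f_n,f_0)$ splits into contributions from the cells. We show that each contribution is at most a small multiple of the local squared Hellinger distances from $\hat f_n$ and $f_0$ to $f$, plus a random variable of mean $O(n^{-1}\log^2n)$. Lemma~\ref{Lem:Concave} does this when the local distances are small relative to the mass of the cell, and Lemma~\ref{Lem:Majorants} does it otherwise. The latter needs a polynomial bound on $\hat f_n$, which Lemma~\ref{Lem:Crude} supplies. After summing over the cells, the Hellinger term involving $\hat f_n$ is absorbed by the left-hand side.

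\section{Appendix: Proofs}

\subsection{Proof of the main result}
\label{Subsec:MainProof}

We state the four lemmas here and prove them, independently of one another, in Sections~\ref{Subsec:Geometry} and~\ref{Subsec:Probability}.

\begin{lemma}
\label{Lem:Cells}
Let $f\in\mathcal{F}^k(\mathcal{P}^m)$. Then $\R^d$ can be covered by $\lesssim\Gamma(f)\log^dn$ convex Borel sets $B$, called cells, each of which is of one of two types.
\begin{enumerate}[label=(\roman*)]
\item A \emph{light} cell satisfies $\int_Bf\leq1/n$. For such a cell we set $B^+:=B$.
\item A \emph{regular} cell is a box whose dilate $B^+$ lies in one of the sets $E_j$ and satisfies $\max_{B^+}f\leq8^d\min_{B^+}f$.
\end{enumerate}
Moreover, $\sum_B\Ind_{B^+}\lesssim1$ almost everywhere.
\end{lemma}

\begin{lemma}
\label{Lem:Concave}
Let $B$ be a box with dilate $B^+$, and let $A\subseteq B$ be a Borel set. There is a random variable $Z\geq0$ with $\E(Z^2)\lesssim n^{-1}\log^2n$ such that, almost surely,
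\[
\biggl|\int_A\psi\,d(\Pn-P_0)\biggr|\leq\delta\,P_0(A)^{1/2}Z
\]
for all $\delta\in[0,1/4]$ and all concave $\psi\colon B^+\to[-\infty,\infty)$ with $\int_{B^+}(e^{\psi/2}-1)^2\leq\delta^2\mu_d(B)$.
\end{lemma}

\begin{lemma}
\label{Lem:Majorants}
Let $\rho\geq3$ and $\eps\in(0,1)$. There is a finite family $\mathcal{U}$ of non-negative integrable functions with $\log(1+|\mathcal{U}|)\lesssim_\eps\log^2\rho$ such that, for every log-concave function $g\leq\rho\Ind_{\rho Q}$, some $U\in\mathcal{U}$ satisfies
\[
U\geq g\qquad\text{and}\qquad\int(U-g)\leq\eps^2\int g+\frac2\rho.
\]
\end{lemma}

\begin{lemma}
\label{Lem:Crude}
Suppose that $f_0$ is isotropic, and let $\rho:=n^{102}$. There is an event $\Omega$ on which $\hat f_n\leq\rho\Ind_{\rho Q}$, and for which $\E\{\dex^2(\hat f_n,f_0)\Ind_{\Omega^c}\}\lesssim1/n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Both sides of~\eqref{Eq:Main} are unchanged when the same affine change of variables is applied to $f_0$ and $f$, so we may take $f_0$ to be isotropic. Fix $\eps\in(0,1)$. Take $\rho$ and $\Omega$ from Lemma~\ref{Lem:Crude}, and $\mathcal{U}$ from Lemma~\ref{Lem:Majorants}. List the cells of Lemma~\ref{Lem:Cells} in any order, and for each cell $B$, let $A\equiv A(B)$ be the part of $B$ not covered by earlier cells. For integrable $g\geq0$, define
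\[
D_A(g):=\int_A\log\frac{g}{f_0}\,d\Pn-2\int_A\bigl(\sqrt{gf_0}-f_0\bigr).
\]
The sets $A(B)$ partition $\R^d$, so
\begin{equation}
\label{Eq:Split}
\sum_BD_{A(B)}(\hat f_n)=\dex^2(\hat f_n,f_0)+\dhell^2(\hat f_n,f_0).
\end{equation}

Fix a cell $B$, and put
\[
p_B:=\int_Bf,\qquad
H_B:=\int_{B^+}\Bigl\{\bigl(\hat f_n^{1/2}-f^{1/2}\bigr)^2+\bigl(f_0^{1/2}-f^{1/2}\bigr)^2\Bigr\}.
\]
Since $a\leq2(\sqrt a-\sqrt b)^2+2b$ for $a,b\geq0$, we have
\begin{equation}
\label{Eq:Mass}
\int_B(\hat f_n+f_0)\leq2H_B+4p_B.
\end{equation}
Let $Z_B$ be the random variable from Lemma~\ref{Lem:Concave} if $B$ is regular, and let $Z_B:=0$ if $B$ is light. Let $Y_B:=\max\{0,\max_{U\in\mathcal{U}}D_A(U)\}$. For fixed $U$, writing $s:=\int_A(\sqrt{Uf_0}-f_0)\geq-1$, independence gives $\E\,e^{nD_A(U)/2}=(1+s)^ne^{-ns}\leq1$. Hence, by Jensen's inequality,
\begin{equation}
\label{Eq:Union}
\E(Y_B)\leq\frac2n\log\E\,e^{nY_B/2}\leq\frac2n\log(1+|\mathcal{U}|)\lesssim_\eps\frac{\log^2n}{n}.
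\end{equation}
We claim that there is a universal constant $C_1$ such that, almost surely on $\Omega$,
\begin{equation}
\label{Eq:Cell}
D_A(\hat f_n)\leq C_1\eps H_B+\xi_B,
\qquad\text{where}\quad
\xi_B:=Y_B+\frac{C_1}{\eps}\Bigl(Z_B^2+\frac1n\Bigr).
\end{equation}

\emph{Case 1: $B$ is regular and $\delta:=(8^dH_B/p_B)^{1/2}\leq1/4$.} The functions $\log(\hat f_n/f)$ and $\log(f_0/f)$ are concave on $B^+$. If $\psi$ is either of them, then
\[
\int_{B^+}(e^{\psi/2}-1)^2\leq\frac{H_B}{\min_{B^+}f}\leq\delta^2\mu_d(B),
\]
so Lemma~\ref{Lem:Concave} applies to both. Also $P_0(A)\lesssim p_B$ by~\eqref{Eq:Mass}. Using $\log t\leq2(\sqrt t-1)$ in the first step, we obtain
\[
D_A(\hat f_n)\leq\int_A\log\frac{\hat f_n}{f_0}\,d(\Pn-P_0)
\leq2\delta P_0(A)^{1/2}Z_B\lesssim H_B^{1/2}Z_B\leq\eps H_B+\frac{Z_B^2}{\eps}.
\]

\emph{Case 2: otherwise.} Now $p_B\lesssim H_B+1/n$. Apply Lemma~\ref{Lem:Majorants} to the log-concave function $\hat f_n\Ind_B$ to obtain $U\in\mathcal{U}$. On $B$ we have $U\geq\hat f_n$, and hence $(U^{1/2}-\hat f_n^{1/2})^2\leq U-\hat f_n$. Therefore
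\begin{align*}
D_A(\hat f_n)&\leq D_A(U)+2\int_A\bigl(U^{1/2}-\hat f_n^{1/2}\bigr)f_0^{1/2}\\
&\leq Y_B+\frac1\eps\int_B(U-\hat f_n)+\eps\int_Bf_0
\leq Y_B+\eps\int_B(\hat f_n+f_0)+\frac1{\eps n}.
\end{align*}
By~\eqref{Eq:Mass}, the last integral is $\lesssim H_B+1/n$. This proves~\eqref{Eq:Cell}.

The bounded overlap of the sets $B^+$ and the triangle inequality give
\[
\sum_BH_B\lesssim\dhell^2(\hat f_n,f)+\dhell^2(f_0,f)\lesssim\dhell^2(\hat f_n,f_0)+\dhell^2(f_0,f).
\]
By~\eqref{Eq:Split} and~\eqref{Eq:Cell}, there is thus a universal constant $C_2>1$ such that, almost surely on $\Omega$,
\[
\dex^2(\hat f_n,f_0)+\dhell^2(\hat f_n,f_0)\leq C_2\eps\bigl\{\dhell^2(\hat f_n,f_0)+\dhell^2(f_0,f)\bigr\}+\sum_B\xi_B.
\]
Choose $\eps:=\eta/C_2$. Since $\eta\leq1$ and $\xi_B\geq0$, it follows that
\[
\E\{\dex^2(\hat f_n,f_0)\Ind_\Omega\}\leq\eta\,\dhell^2(f_0,f)+\sum_B\E(\xi_B).
\]
There are $\lesssim\Gamma(f)\log^dn$ cells, and $\E(\xi_B)\lesssim_\eta n^{-1}\log^2n$ by~\eqref{Eq:Union} and Lemma~\ref{Lem:Concave}. Lemma~\ref{Lem:Crude} accounts for $\Omega^c$, and~\eqref{Eq:Main} follows.

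It remains to bound $\Gamma(f)$. Proposition~\ref{Prop:Pieces} gives $\Gamma(f)\leq k(k+m)$, which is the assertion for $d=3$. For $d=2$, the polyhedron $K:=\{(x,t):x\in\supp f,\ t\leq\min_j\ell_j(x)\}\subseteq\R^3$ has at most $k+m$ facets, among which are the graphs of the functions $\ell_j$ over the sets $E_j$. Every edge of $K$ lies in two facets, so $\Gamma(f)$ is at most twice the number of edges of $K$. Intersecting $K$ with a cube whose interior meets every edge, we see from (F3) that this number is at most $3(k+m+6)$.
\end{proof}

\subsection{Proofs of the geometric results}
\label{Subsec:Geometry}

\begin{proof}[Proof of Proposition~\ref{Prop:Pieces}]
Consider the $k$ closed sets in the definition of $\mathcal{F}^k(\mathcal{P}^m)$. A finite union of closed sets with empty interior has empty interior, so every non-empty open subset of $\supp f$ meets the interior of one of the $k$ sets. This shows that $\kappa\leq k$. It also shows that the union of those sets that have non-empty interior is dense in $\supp f$, and hence equal to $\supp f$. Thus, at each point of $\supp f$, the function $\log f$ equals some $\ell_j$. On the other hand, a concave function lies below any affine function with which it agrees on a non-empty open set. Hence $\log f=\min_j\ell_j$ on $\supp f$, and
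\[
E_j=\{x\in\supp f:\ell_j(x)\leq\ell_i(x)\text{ for all }i\neq j\}.
\]
The remaining assertions follow from (F3) and the fact that $E_i\cap E_j\subseteq\{\ell_i=\ell_j\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Cells}]
\emph{Step 1: reduction to a box.} No $e^{\ell_j}$ is integrable over $\R^d$, so each $E_j$ has a facet and $\kappa\leq\Gamma(f)$. Each facet of $\supp f$ contains a facet of some $E_j$, so $\supp f$ has at most $\Gamma(f)$ facets. Choose a cube $T$ whose interior meets that of every $E_j$ and for which $\int_{T^c}f\leq1/n$. Then $T\cap\supp f$ is an intersection of at most $\Gamma(f)+2d$ half-spaces. Grouping the points outside this set according to the first half-space that excludes them, we partition its complement into $\lesssim\Gamma(f)$ light cells.

The barycentric subdivision of a polytope with $r$ facets has $2r$ triangles if $d=2$, and four tetrahedra per edge if $d=3$. By (F3), it has at most $12r$ simplices in both cases. Subdividing each $E_j\cap T$, we split $T\cap\supp f$ into $\lesssim\Gamma(f)$ simplices with disjoint interiors.

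Each simplex is a union of at most $(d+1)12^d$ boxes. Indeed, any of its points has a barycentric coordinate that is at least $1/4$. Use the other $d$ barycentric coordinates to identify the simplex with $\{x\in[0,\infty)^d:\sum_ix_i\leq1\}$. The point then lies in a cube of the grid $\frac1{12}\Z^d$ within $[0,\infty)^d$, and on this cube $\sum_ix_i\leq3/4+d/12\leq1$.

It therefore suffices to cover a box $\Pi\subseteq E_j$ by $\lesssim\log^dn$ cells $B$ with $\sum_B\Ind_{B^+}\lesssim\Ind_\Pi$. In affine coordinates in which $\Pi=[0,1]^d$, the restriction of $f$ to $\Pi$ is proportional to $\prod_iq_i(x_i)$, where each $q_i$ is a log-affine probability density on $[0,1]$.

\emph{Step 2: one coordinate.} Let $q$ be such a density, with distribution function $F$. Since $q'$ is a constant multiple of $q$, we have $q=(1-F)\,q(0)+F\,q(1)$. Cut $(0,1)$ into intervals at the points where $F$ equals $2^{-j}$ or $1-2^{-j}$ for some $j\geq1$. On each interval, $F$ and $1-F$ vary by a factor of at most $2$, and hence so does $q$. Adjacent intervals have masses within a factor of $2$, so they have lengths within a factor of $8$.

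Let $J:=\lceil\log_2n\rceil$, and call $\{F\leq2^{-J}\}$ and $\{F\geq1-2^{-J}\}$ the \emph{end segments}. Split each of the $2(J-1)$ intervals between them into $32$ closed \emph{inner segments} of equal length. When an inner segment is enlarged by a factor of $8$ about its midpoint, it stays within its own interval and the two adjacent ones. Thus the enlarged segments lie in $[0,1]$ and have bounded overlap, and $q$ varies by a factor of at most $8$ on each.

\emph{Step 3: products.} Take as cells the $\lesssim\log^dn$ products of one segment from each coordinate. A product that involves an end segment has mass at most $2^{-J}\int_\Pi f\leq1/n$ under $f$, so it is light. By Step~2, the other products are regular, and $\sum_B\Ind_{B^+}\lesssim\Ind_\Pi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Majorants}]
Adding the segment $[-he_i,he_i]$ to a bounded convex set increases its volume by $2h$ times the volume of its projection along $e_i$. Doing this for each $i$ shows that
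\begin{equation}
\label{Eq:Steiner}
\mu_d(K+hQ)\leq\mu_d(K)+2dh(4r)^{d-1}\leq\mu_d(K)+96\,hr^{d-1}
\end{equation}
whenever $K\subseteq rQ$ is convex and $0<h\leq r$.

Put $\theta:=\eps^2/3$, and let $K\subseteq\rho Q$ be convex and non-empty. We round $K$ outwards twice. First let $h:=\rho^{-d-1}/400$, and let $K'$ be the convex hull of the closed cubes of the grid $h\Z^d$ that meet $K$. Then $K\subseteq K'\subseteq K+hQ$, so $\mu_d(K')\leq\mu_d(K)+\rho^{-2}/4$.

Next, choose $d+1$ vertices of $K'$ that span a simplex of maximal volume, and pass to affine coordinates in which they are $0,e_1,\ldots,e_d$. Replacing $e_i$ by a vertex $x$ multiplies the volume of the simplex by $|x_i|$. In these coordinates, therefore, $K'\subseteq Q$, and $K'$ has volume at least $1/6$. Let $K^*$ be the union of the closed cubes of the grid $(\theta/600)\Z^d$, in the new coordinates, that meet $K'$. By~\eqref{Eq:Steiner}, the ratio of the volumes of $K^*$ and $K'$ is at most $1+\theta$. In the original coordinates, we conclude that
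\begin{equation}
\label{Eq:Round}
K\subseteq K^*\qquad\text{and}\qquad\mu_d(K^*)\leq(1+\theta)\mu_d(K)+\rho^{-2}/2.
\end{equation}
Set $\emptyset^*:=\emptyset$. Each $K^*$ is determined by $d+1$ points of $h\Z^d\cap2\rho Q$ and a subset of a collection of $\lesssim_\eps1$ cubes. The logarithm of the number of possible sets $K^*$ is thus $\lesssim_\eps\log\rho$.

Now let $t_j:=(2\rho)^{-d-1}(1+\theta)^j$, and let $L\lesssim_\eps\log\rho$ be the largest integer with $t_L\leq\rho$. Given $g$, the sets $K_j:=\{g\geq t_j\}\subseteq\rho Q$ are convex, and
\[
g\leq t_0\Ind_{\rho Q}+\sum_{j=0}^L(t_{j+1}-t_j)\Ind_{K_j}\leq t_0\Ind_{\rho Q}+(1+\theta)g.
\]
Define $U\geq g$ by replacing each $K_j$ with $K_j^*$ in the middle expression. By~\eqref{Eq:Round},
\[
\int U\leq t_0(2\rho)^d+(1+\theta)^2\int g+\frac{t_{L+1}}{2\rho^2}\leq(1+\eps^2)\int g+\frac2\rho.
\]
Since $U$ is determined by $K_0^*,\ldots,K_L^*$, the family $\mathcal{U}$ of all such functions has the stated size.
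\end{proof}

\subsection{Proofs of the probabilistic results}
\label{Subsec:Probability}

\begin{proof}[Proof of Lemma~\ref{Lem:Concave}]
The statement is affine invariant and is trivial if $P_0(A)=0$, so assume that $B=Q$ and $P_0(A)>0$.

\emph{Step 1: a uniform bound.} Let $\psi$ and $\delta$ be as in the statement, and fix $x\in6Q$. The average over $y\in Q$ of $\sum_{s\in\{-1,1,2\}}(e^{\psi(x+sy)/2}-1)^2$ is at most $3\delta^2$. Hence, for some $y\in Q$, we have $|e^{\psi/2}-1|\leq2\delta\leq1/2$, and so $|\psi|\leq8\delta$, at all three points $x+sy$. By concavity,
\[
\tfrac12\{\psi(x-y)+\psi(x+y)\}\leq\psi(x)\leq2\psi(x+y)-\psi(x+2y).
\]
Thus $|\psi|\leq24\delta$ on $6Q$. By scaling, it is now enough to find $Z$ with $\E(Z^2)\lesssim n^{-1}\log^2n$ such that $|\int_A\psi\,d(\Pn-P_0)|\lesssim P_0(A)^{1/2}Z$ for every concave $\psi\colon6Q\to[-1,1]$. On $5Q$, such a function is $2$-Lipschitz in each coordinate.

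\emph{Step 2: piecewise affine approximation.} For $j\geq0$, let $\mathcal{D}_j$ be the partition of $Q$ into $2^{jd}$ cubes of side $2h$, where $h:=2^{-j}$, with boundaries assigned so that the partitions are nested. For $R\in\mathcal{D}_j$ with centre $c$, let $a_R\geq\psi$ be an affine function with $a_R(c)=\psi(c)$. The function $a_R-\psi$ is convex and non-negative, and $R$ lies in the convex hull of the points $c\pm4he_i\in5Q$. Bounding its maximum over these points by its sum over them gives
\begin{equation}
\label{Eq:Tangent}
0\leq a_R-\psi\leq w_R:=\sum_{i=1}^d\bigl\{2\psi(c)-\psi(c-4he_i)-\psi(c+4he_i)\bigr\}\qquad\text{on }R.
\end{equation}
The $i$th summand is $\Delta_i(c)-\Delta_i(c+4he_i)$, where $\Delta_i(x):=\psi(x)-\psi(x-4he_i)$, and both of these terms are at most $8h$ in absolute value. In particular, $w_R\lesssim h$. Along a row of cubes in direction $e_i$, whose centres are $2h$ apart, the $i$th summands telescope to at most four such terms. There are $h^{1-d}$ rows in each direction, so $\sum_{R\in\mathcal{D}_j}w_R\lesssim h^{2-d}$. Since $d\leq3$, it follows that
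\begin{equation}
\label{Eq:Squares}
\sum_{R\in\mathcal{D}_j}w_R^2\lesssim h^{3-d}\leq1.
\end{equation}

\emph{Step 3: the variance calculation.} Let $J:=\lceil\log_2n\rceil$. Write $R'$ for the parent of $R$, with the conventions $a_{Q'}:=0$ and $w_{Q'}:=1$. On $Q$, we have
\[
\psi=\sum_{j=0}^J\sum_{R\in\mathcal{D}_j}(a_R-a_{R'})\Ind_R+r,
\]
where $|r|\lesssim1/n$ by~\eqref{Eq:Tangent}. For $R\in\mathcal{D}_j$ with centre $c$, let $\varphi_{R,0}:=\Ind_R$ and $\varphi_{R,i}(x):=2^j(x_i-c_i)\Ind_R(x)$ for $1\leq i\leq d$. These functions do not depend on $\psi$, and $|\varphi_{R,i}|\leq\Ind_R$. Writing $(a_R-a_{R'})\Ind_R=\sum_{i=0}^db_{R,i}\varphi_{R,i}$, we have
\[
\sum_{i=0}^d|b_{R,i}|=\sup_R|a_R-a_{R'}|\leq w_R+w_{R'}.
\]
Hence $\sum_{j,R,i}b_{R,i}^2\lesssim J$ by~\eqref{Eq:Squares}. The Cauchy--Schwarz inequality now gives
\[
\biggl(\int_A\psi\,d(\Pn-P_0)\biggr)^2\lesssim J\sum_{j,R,i}\biggl(\int_A\varphi_{R,i}\,d(\Pn-P_0)\biggr)^2+\frac{\Pn(A)+P_0(A)}{n^2}=:P_0(A)Z^2.
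\]
Each square in the sum has expectation at most $P_0(A\cap R)/n$, and $\sum_{R\in\mathcal{D}_j}P_0(A\cap R)=P_0(A)$ for every $j$. Therefore $\E(Z^2)\lesssim J^2/n$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Crude}]
Let $V$ be the least volume of a simplex spanned by $d+1$ of the observations, and set
\[
W:=\max\Bigl\{1,\ \frac1V,\ \max_i\|X_i\|,\ \max_i\frac1{f_0(X_i)}\Bigr\}.
\]
We first show that $\E(W^{1/3})\lesssim n^4$. The simplex spanned by $X_1,\ldots,X_{d+1}$ has volume $r_1\cdots r_d/d!$, where $r_j$ is the distance from $X_{j+1}$ to the affine hull of $X_1,\ldots,X_j$. We have $r_j\geq|u^\top(X_{j+1}-X_1)|$ for any unit vector $u$ orthogonal to that hull. By (F2),
\[
\E\bigl(r_j^{-1/3}\bigm|X_1,\ldots,X_j\bigr)\leq1+\int_{-1}^1|t|^{-1/3}\,dt=4.
\]
Summing over the choices of $d+1$ observations gives $\E(V^{-1/3})\lesssim n^4$. Next, with $v(x):=1+\|x\|^2$, we have $f_0^{2/3}\leq vf_0+v^{-2}$, as is seen by comparing $f_0$ with $v^{-3}$. Since $\E(\|X_1\|^2)=d$ and $v^{-2}$ is integrable, both $\E\{f_0(X_1)^{-1/3}\}=\int f_0^{2/3}$ and $\E(\|X_1\|^{1/3})$ are $\lesssim1$. This proves that $\E(W^{1/3})\lesssim n^4$.

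By (F1) and upper semi-continuity, $\hat f_n$ attains its maximum $M$ at some point $x_0$. The likelihood of $\hat f_n$ is at least that of $f_0$, so the non-negative numbers $\log\{M/\hat f_n(X_i)\}$ have mean at most $\log(MW)$. The $d+1$ smallest of them are therefore at most $\frac{n}{n-d}\log(MW)\leq4\log(MW)$. Let $S$ be the simplex spanned by the corresponding observations. By log-concavity, $\hat f_n\geq M(MW)^{-4}$ on $S$, and hence $\hat f_n\geq M(MW)^{-1/2}$ on $\frac78x_0+\frac18S$. This last set has volume at least $8^{-d}/W$, and $\hat f_n$ integrates to $1$, so
\[
M\leq8^{2d}W^3.
\]
Let $\Omega:=\{W\leq n^{30}\}$. Since $8^{2d}\leq3^{12}\leq n^{12}$, the last display and (F1) show that $\hat f_n\leq\rho\Ind_{\rho Q}$ on $\Omega$. Finally, $\dex^2(\hat f_n,f_0)\leq\log(MW)\lesssim W^{1/6}$, so
\[
\E\{\dex^2(\hat f_n,f_0)\Ind_{\Omega^c}\}\lesssim n^{-5}\,\E(W^{1/3})\lesssim\frac1n.\qedhere
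\]
\end{proof}

\end{document}
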